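\documentclass[12pt,journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amsthm,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\F}{\mathbb F}
\newcommand{\ol}{\overline}

\begin{document}

\title{Exact results for set systems with strongly restricted intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\alpha=(a_1,\ldots,a_k)\in\F_2^k$, let $f_\alpha(n)$ be the largest size of a family of subsets of an $n$-set in which any $i\le k$ distinct members have $a_i$ common elements modulo $2$. Wei, Zhang and Ge bounded the number of patterns $\alpha$ for which $f_\alpha(n)$ grows at least as fast as a given power of $n$. Dong, Ouyang and Wei then showed that $f_\alpha(n)\sim(t!\,n/c)^{1/t}$ for every nonconstant $\alpha$, where $t\ge1$ and $c\in\{1,2\}$ depend on $\alpha$ and satisfy $k\ge 2t+c-1$. We determine $f_\alpha(n)$ exactly for all large $n$ whenever $k\ge 2t+c$, and we prove that the optimal configuration is unique and stable. In the boundary case $k=2t+c-1$ the same formula can fail. There we determine $f_\alpha(n)$ exactly for all $n$ outside a set of density zero, and to within $2$ for all large $n$. Patterns of length four are settled for all large $n$. Modulo any prime, we obtain exact values when $k$ is large compared with $t$.
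\end{abstract}

\section{Introduction}

Suppose that any two members of a family of subsets of $[n]=\{1,\ldots,n\}$ share an even number of elements. By the theorems of Berlekamp~\cite{Ber} and Graver~\cite{Gra}, the family has at most $n$ members if all of them have odd size, and at most $2^{\lfloor n/2\rfloor}$ members if all of them have even size. These are the oddtown and eventown theorems, and both are exact. Versions for intersections of more than two sets appear in~\cite{SV,OV}, and Johnston and O'Neill~\cite{JO} placed them in the following framework.

Let $\alpha=(a_1,\ldots,a_k)\in\F_2^k$. A family $\mathcal F\subseteq 2^{[n]}$ is \emph{$\alpha$-intersecting} if $|F_1\cap\cdots\cap F_i|\equiv a_i\pmod 2$ for all $i\in[k]$ and all distinct $F_1,\ldots,F_i\in\mathcal F$. Write $f_\alpha(n)$ for the largest size of such a family. It is convenient to work with the inverse function $N_\alpha(m)$, the least $n$ with $f_\alpha(n)\ge m$. Thus
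$$f_\alpha(n)=\max\{m: N_\alpha(m)\le n\}.$$
The constant patterns $\bm 0$ and $\bm 1$ are eventown problems with known answers, so we consider nonconstant patterns.

Johnston and O'Neill~\cite{JO} studied exact values for $k\le3$ and asymptotics for $k=4$. Wei, Zhang and Ge~\cite{WZG} found the asymptotics of $f_\alpha(n)$ when $a_i=0$ for all $i>k/2$. Their main theorem says that for $k\ge2^{\ell+1}$, exactly $2^{2^{\ell+1}-1}$ patterns have $f_\alpha(n)=\Omega(n^{1/(2^\ell-1)})$, and the others have $f_\alpha(n)=O(n^{1/2^\ell})$. The strongest general result we know of is due to Dong, Ouyang and Wei~\cite{DOW}. To state it, put $h=\lfloor k/2\rfloor$ and $\bar h=\lfloor (k-1)/2\rfloor$. Their \emph{canonical vectors}
$$\gamma_w=\left(\binom{-i}{w-i}\right)_{i\in[k]}\ (1\le w\le h),\qquad \bar\gamma_w=\left(\binom{-i}{w}\right)_{i\in[k]}\ (0\le w\le \bar h)$$
form a basis of $\F_2^k$, so there is a unique expansion
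\begin{equation}\label{eq:exp}
\alpha=\sum_{w=1}^{h}u_w\gamma_w+\sum_{w=0}^{\bar h}v_w\bar\gamma_w .
\end{equation}
Coefficients outside these ranges are taken to be zero. The \emph{level} of a nonconstant $\alpha$ is the largest $t$ with $(u_t,v_t)\ne(0,0)$. Its \emph{grade} $c\in\{1,2\}$ is the number of nonzero entries of $(u_t,v_t)$. Constant patterns have level $0$.

\begin{theorem}[\cite{DOW}]\label{thm:DOW}
If $\alpha$ has level $t\ge1$ and grade $c$, then $f_\alpha(n)\sim(t!\,n/c)^{1/t}$.
\end{theorem}

Our aim is to replace this asymptotic formula by an exact one. The definitions give $k\ge2t+c-1$. We call a nonconstant $\alpha$ \emph{critical} if $k=2t+c-1$, and \emph{noncritical} otherwise. Let $[z]_2\in\{0,1\}$ be the residue of $z$ modulo $2$, and set
\begin{equation}\label{eq:uv}
u_j(m)=\Big[\sum_{w\ge j}\binom{-m}{w-j}u_w\Big]_2,\qquad v_j(m)=\Big[\sum_{w\ge j}\binom{-m}{w-j}v_w\Big]_2,
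\end{equation}
\begin{equation}\label{eq:S}
S_\alpha(m)=\sum_{j=1}^{t}u_j(m)\binom mj+\sum_{j=0}^{t}v_j(m)\binom mj .
\end{equation}
The following is our main result.

\begin{theorem}\label{thm:main}
Let $\alpha\in\F_2^k$ be noncritical of level $t$, and let $m_0=\max\{k,200(t+1)^3\}$. Then $N_\alpha(m)=S_\alpha(m)$ for all $m\ge m_0$. Hence
$$f_\alpha(n)=\max\{m:S_\alpha(m)\le n\}\qquad\text{for all }n\ge S_\alpha(m_0).$$
Moreover, for $m\ge m_0$ there is, up to relabelling the points, only one $\alpha$-intersecting family of $m$ sets on $S_\alpha(m)$ points. Every $\alpha$-intersecting family of $m$ sets on $S_\alpha(m)+r$ points arises from it by deleting at most $100(t+1)^2r$ points and adding new points.
\end{theorem}

For $k\ge2^{\ell+1}$, the patterns counted in the main theorem of~\cite{WZG} have level at most $2^\ell-1$, so none of them is critical. Thus $f_\alpha(n)$ is now known exactly for all of them, for every $\ell$ and all large $n$.

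The critical patterns have level $h$. They form one half of $\F_2^k$ for even $k$ and one quarter for odd $k\ge3$. For them $N_\alpha(m)$ can be much smaller than $S_\alpha(m)$; see Remark~\ref{rem:fail}. The pattern $\epsilon_k=(0,\ldots,0,1)$ is critical, and $\alpha$ is critical if and only if $\alpha+\epsilon_k$ has level less than $h$ (Lemma~\ref{lem:R}). Define
$$E_k(m)=\sum_{j=0}^{h}\left[\binom{m-k+j}{j}\right]_2\left(\binom m{h-j}+\binom m{\bar h-j}\right).$$

\begin{theorem}\label{thm:crit}
Let $\alpha\in\F_2^k$ be critical of level $t$, let $\beta=\alpha+\epsilon_k$, and let $m\ge k$. Put $\kappa=1$ if $k$ is even and $m$ is odd, and $\kappa=0$ otherwise.
\begin{itemize}
\item[(1)] We have $N_\alpha(m)=S_\alpha(m)$ if $m-k$ is divisible by a power of $2$ larger than $t$, and also if $a_i=0$ for all $i>t$.
\item[(2)] If $\beta=\bm0$, then $N_\alpha(m)=E_k(m)-1$. If $\beta=\bm1$, then $N_\alpha(m)=E_k(m)-2+\kappa$.
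\item[(3)] Otherwise $\beta$ has level $s$ with $1\le s\le t-1$, and
$$N_\alpha(m)=E_k(m)-g\binom ms+O(m^{s-1}),$$
where $g=1$ if $\beta$ has grade $1$, and $g=2-2\kappa$ if $\beta$ has grade $2$.
\end{itemize}
\end{theorem}

The error in (3) is small enough to fix $f_\alpha(n)$ for almost every $n$. Let $T_\alpha(m)=S_\alpha(m)$ for noncritical $\alpha$. For critical $\alpha$, let $T_\alpha(m)$ be the expression in (2) or (3), without the error term.

\begin{corollary}\label{cor:all}
For every pattern $\alpha$ of level $t\ge1$, the equality $f_\alpha(n)=\max\{m\ge k:T_\alpha(m)\le n\}$ holds for all but $O(x^{1-1/t})$ integers $n\le x$. For every large $n$, its two sides differ by at most $2$.
\end{corollary}

We do not obtain the exact value at the exceptional $n$ for all critical patterns. We do obtain it for $k=4$, where the next theorem and Theorem~\ref{thm:main} together cover all nonconstant patterns.

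\begin{theorem}\label{thm:four}
For the eight critical patterns of length $4$ and all $m\ge5$, the value of $N_\alpha(m)-\binom m2$ is as follows.
$$\begin{array}{c|cccc}
m\bmod4&0&1&2&3\\ \hline
(1,1,0,0)&0&m&0&m\\
(0,0,1,1)&1&m&0&m+1\\
(0,1,0,0)&m&0&m&0\\
(1,0,1,1)&m+1&1&m&1\\
(0,1,1,0)&m&0&m&1\\
(1,0,0,1)&m+1&1&m&0\\
(1,1,1,0)&2m&m&2m-1&m-1\\
(0,0,0,1)&2m+1&m&2m&m-1
\end{array}$$
\end{theorem}

Our method also works modulo a prime $p$. For $\alpha\in\F_p^k$, define $f_\alpha(p,n)$, $N_\alpha(p,m)$, the level and $S_\alpha(p,m)$ in the same way, using the expansion~\eqref{eq:exp} over $\F_p$ and residues $[z]_p\in\{0,\ldots,p-1\}$.

\begin{theorem}\label{thm:p}
Let $p$ be a prime and let $\alpha\in\F_p^k$ have level $t\ge1$. Then $f_\alpha(p,n)=\Theta(n^{1/t})$. If $k\ge4p(t+1)\lceil\log_2(2p)\rceil$, then for every $m\ge k$ we have $N_\alpha(p,m)=S_\alpha(p,m)$, and the family attaining this is unique up to relabelling the points. In that case
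$$f_\alpha(p,n)\sim\left(\frac{t!\,n}{[u_t]_p+[v_t]_p}\right)^{1/t}.$$
\end{theorem}

In particular, for $p=2$ and $k\ge16(t+1)$, the formula of Theorem~\ref{thm:main} holds for every $m\ge k$.

Section~\ref{sec:con} translates the problem into one about subsets of $\F_2^m$ and gives two constructions. Section~\ref{sec:lem} contains the main step: a set on which all polynomials of low degree sum to zero has less than half of its points in two small antipodal Hamming balls. Theorem~\ref{thm:main} follows in Section~\ref{sec:main}, and critical patterns are treated in Section~\ref{sec:crit}. Section~\ref{sec:end} lists open problems, and the Appendix proves Theorem~\ref{thm:p}.

Notations: for integers $z$ and $j$, let $\binom zj=z(z-1)\cdots(z-j+1)/j!$ if $j\ge0$, and $\binom zj=0$ if $j<0$. For $x\in\F_2^m$ and $I\subseteq[m]$, let $|x|$ be the Hamming weight and $x^I=\prod_{i\in I}x_i$. For $X\subseteq\F_2^m$, let $X+y$ be the translate of $X$ by $y$, and let $\ol X=X+\bm1$. The layers and balls are $L_j=\{x:|x|=j\}$ and $B_j=\{x:|x|\le j\}$. Symmetric difference is written $\oplus$, and coefficients of sets are read modulo $2$. Implied constants depend only on $k$ and $p$.

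\section{Two Constructions}\label{sec:con}

Throughout, $m\ge k\ge2$. A set $X\subseteq\F_2^m$ \emph{has pattern $\alpha$} if $\sum_{x\in X}x^I=a_{|I|}$ in $\F_2$ whenever $1\le|I|\le k$. A set $Z$ is \emph{$k$-null} if $\sum_{x\in Z}P(x)=0$ for every polynomial $P$ over $\F_2$ of degree at most $k$, constants included. Write $X\equiv Y$ if $X\oplus Y$ is $k$-null, and let
$$\mu(X)=\min\{|Y|:Y\equiv X\}.$$
We call $X$ \emph{minimal} if $\mu(X)=|X|$.

Given sets $F_1,\ldots,F_m\subseteq[n]$, the \emph{type} of a point $e\in[n]$ is the vector $x\in\F_2^m$ with $x_i=1$ exactly when $e\in F_i$.

\begin{lemma}\label{lem:dict}
Let $X,D\subseteq\F_2^m$.
\begin{itemize}
\item[(1)] If $X$ has a nonconstant pattern $\alpha$, then $N_\alpha(m)=\min\{\mu(X),\mu(X\oplus\{\bm0\})\}$.
\item[(2)] We have $\mu(X\oplus D)\ge\mu(X)-|D|$. In particular, subsets of minimal sets are minimal.
\item[(3)] For an affine map $\pi:\F_2^m\to\F_2^m$, let $\pi_*X$ be the set of points with an odd number of preimages in $X$. Then $\mu(\pi_*X)\le\mu(X)$. In particular, $X$ is minimal if $\pi$ maps it injectively into a minimal set.
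\end{itemize}
\end{lemma}
\begin{proof}
(1) For an $\alpha$-intersecting family of $m$ subsets of $[n]$, the nonzero types that occur an odd number of times form a set with pattern $\alpha$ and size at most $n$. Conversely, if $Y$ has pattern $\alpha$, the sets $F_i=\{x\in Y:x_i=1\}$ have the required intersection parities. They are distinct: if, say, $F_1=F_2$, then $F_2\cap\cdots\cap F_{i+1}=F_1\cap\cdots\cap F_{i+1}$ for every $i<k$, and $\alpha$ is constant. So $N_\alpha(m)$ is the least size of a set with pattern $\alpha$. These sets are exactly those equivalent to $X$ or to $X\oplus\{\bm0\}$.

(2) If $Y\equiv X\oplus D$, then $Y\oplus D\equiv X$, so $|Y|+|D|\ge\mu(X)$.

(3) The sum of $P$ over $\pi_*X$ equals the sum of $P\circ\pi$ over $X$, and $\deg(P\circ\pi)\le\deg P$. Hence $Y\equiv X$ implies $\pi_*Y\equiv\pi_*X$. Also $|\pi_*Y|\le|Y|$.
\end{proof}

The two basic families of~\cite[Construction II.1]{WZG} correspond to the layers $L_j$ and $\ol L_j$. In~\cite{DOW} they are concatenated for $m$ divisible by a power of $2$. Our first construction selects the right layers for each $m$.

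\begin{construction}\label{con:X}
For $\alpha\in\F_2^k$, let
$$X_\alpha=\bigoplus_{j=1}^{h}u_j(m)L_j\ \oplus\ \bigoplus_{j=0}^{\bar h}v_j(m)\ol L_j .$$
\end{construction}

\begin{lemma}\label{lem:X}
The set $X_\alpha$ has pattern $\alpha$ and size $S_\alpha(m)$. No other union of some of the layers $L_1,\ldots,L_h,\ol L_0,\ldots,\ol L_{\bar h}$ has pattern $\alpha$.
\end{lemma}
\begin{proof}
These $k$ layers are disjoint because $h+\bar h=k-1<m$, which gives the size. For $|I|=i\ge1$, the sums of $x^I$ over $L_j$ and $\ol L_j$ are $\binom{m-i}{j-i}$ and $\binom{m-i}{j}$. Vandermonde's identity gives
$$\sum_{j=1}^w\binom{-m}{w-j}\binom{m-i}{j-i}=\binom{-i}{w-i},\qquad \sum_{j=0}^w\binom{-m}{w-j}\binom{m-i}{j}=\binom{-i}{w}.$$
By~\eqref{eq:exp} and~\eqref{eq:uv}, the pattern of $X_\alpha$ is $\alpha$. Uniqueness follows because there are $2^k$ unions and $2^k$ patterns.
\end{proof}

If $\alpha$ has level $t$, then $u_t(m)=u_t$ and $v_t(m)=v_t$, and all coefficients with a larger index vanish.

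The second construction is needed only for critical patterns.

\begin{construction}\label{con:R}
With $d=m-k$, let
$$R_k=\bigoplus_{j=0}^{h}\binom{d+j}{j}L_{h-j}\ \oplus\ \bigoplus_{j=0}^{\bar h}\binom{d+j}{j}\ol L_{\bar h-j}.$$
This set has size $E_k(m)$.
\end{construction}

\begin{lemma}\label{lem:R}
The set $R_k$ is $(k-1)$-null and has pattern $\epsilon_k$, and $R_k+y\equiv R_k$ for every $y\in\F_2^m$. A pattern $\alpha$ is critical if and only if $\alpha+\epsilon_k$ has level less than $h$.
\end{lemma}
\begin{proof}
Consider the function $\binom{|x|-h-1}{d}$. It equals $\pm\binom{d+j}{j}$ at weight $h-j$, vanishes at weights $h+1,\ldots,h+d$, and equals $\binom{d+j}{j}$ at weight $h+1+d+j=m-\bar h+j$. So modulo $2$ it is the indicator of $R_k$. By Vandermonde's identity, it equals $\binom{|x|}{d}=\sum_{|J|=d}x^J$ plus terms of lower degree. The only multilinear monomial with a nonzero sum over $\F_2^m$ is $x^{[m]}$. Hence $\sum_{x\in R_k}x^I$ is $0$ for $|I|<k$ and $1$ for $|I|=k$.

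If $\deg P\le k$, then $P(x+y)-P(x)$ has degree less than $k$. This proves $R_k+y\equiv R_k$.

By Lemma~\ref{lem:X}, $X_{\epsilon_k}=R_k\setminus\{\bm0\}$, so $\epsilon_k$ has $u_h=v_{\bar h}=1$. A pattern is critical exactly when $u_h=1$ for even $k$, and when $u_h=v_h=1$ for odd $k$. The last assertion follows.
\end{proof}

The next lemma amounts to computing the distance from an elementary symmetric polynomial to the polynomials of lower degree. Such exact distances are obtained by a multiplication-rank argument in~\cite{Corr}, and an analogue in characteristic zero is in~\cite{Lee}. We claim no novelty for the lemma, and include a proof of the form we need. It uses the following theorem of Wilson.

\begin{theorem}[\cite{Wil}]\label{thm:wil}
Let $0\le i\le\min\{b,m-b\}$. The rank over $\F_2$ of the inclusion matrix of $i$-subsets versus $b$-subsets of $[m]$ is
$$\sum_{l=0}^i\left[\binom{b-l}{i-l}\right]_2\left(\binom ml-\binom m{l-1}\right).$$
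\end{theorem}

\begin{lemma}\label{lem:Rmin}
The set $R_k$ is minimal.
\end{lemma}
\begin{proof}
Let $Y\equiv R_k$. Let $C_i$ be the space of functions on $Y$ given by polynomials of degree at most $i$, with $C_{-1}=0$. For $0\le i\le k$, consider the linear map on $C_i$ given by
$$P\mapsto\Big(\sum_{x\in Y}P(x)x^J\Big)_{|J|=k-i}.$$
It vanishes on $C_{i-1}$. For $|I|=i$, it sends $x^I$ to the indicator vector of the sets $J$ disjoint from $I$. Hence $\dim C_i-\dim C_{i-1}\ge r_i$, where $r_i=r_{k-i}$ is the rank of the disjointness matrix of $i$-sets versus $(k-i)$-sets. For $i\le h$, take complements of the sets $J$ and apply Theorem~\ref{thm:wil} with $b=d+i$. This gives
$$r_i=\sum_{j=0}^i\left[\binom{d+j}{j}\right]_2\left(\binom m{i-j}-\binom m{i-j-1}\right).$$
The sums over $i$ telescope, and so $|Y|\ge\dim C_k\ge\sum_{i=0}^hr_i+\sum_{i=0}^{\bar h}r_i=E_k(m)$.
\end{proof}

\section{Three lemmas on null sets}\label{sec:lem}

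Two sets with the same pattern differ by a null set, up to the point $\bm0$. The set $X_\alpha$ lies in two antipodal balls, so we bound the proportion of a null set that lies in these balls. We use two facts. Translates of $k$-null sets are $k$-null. Also, the part of a $k$-null set on which an affine function $\lambda$ vanishes is $(k-1)$-null, as one sees on multiplying by $1+\lambda$.

The first lemma is the usual dimension argument. It combines the eventown bound with interpolation on a Hamming ball; compare~\cite{Smo} and~\cite[Lemma IV.1]{WZG}.

\begin{lemma}[Ball Lemma]\label{lem:ball}
If $Z$ is $2t$-null, then $|Z|\ge2|Z\cap B_t|$. Consequently, $B_t$ and $\ol B_t$ are minimal when $k\ge2t$.
\end{lemma}
\begin{proof}
The monomials $x^I$ with $|I|\le t$, evaluated on $B_t$, form a unitriangular matrix. So every function on $B_t$ is given by a unique multilinear polynomial of degree at most $t$. The space $C\subseteq\F_2^Z$ of restrictions of these polynomials to $Z$ therefore has dimension at least $|Z\cap B_t|$. Since $Z$ is $2t$-null, $C\subseteq C^\perp$, and so $\dim C\le|Z|/2$.

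If $Y\equiv B_t$, then $Z=Y\oplus B_t$ satisfies $|Y|-|B_t|=|Z|-2|Z\cap B_t|\ge0$. The claim for $\ol B_t$ follows by translation.
\end{proof}

One more degree lets us improve the factor $2$ by an amount independent of $m$. We apply the ball lemma inside a sparse random hyperplane, which is more likely to contain a light point than a heavy one. Sparse random parities are a familiar test for Hamming weight; see~\cite{KOR}.

\begin{lemma}[Gap Lemma]\label{lem:gap}
If $t\ge0$ and $Z$ is $(2t+1)$-null, then
$$|Z|\ge\Big(2+\frac1{4(t+1)}\Big)|Z\cap B_t|.$$
\end{lemma}
\begin{proof}
Put $\rho=t/(t+1)$. Then $\rho^t>1/3$, where $0^0=1$. Choose $\xi\in\F_2^m$ with independent coordinates, each equal to $1$ with probability $(1-\rho)/2$. For each $x$,
$$\Pr(\xi\cdot x=0)=\frac{1+\rho^{|x|}}2 .$$
For every $\xi$, the set $Z_\xi=\{x\in Z:\xi\cdot x=0\}$ is $2t$-null, so $|Z_\xi\cap B_t|\le|Z_\xi\setminus B_t|$ by the ball lemma. Taking expectations,
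$$(1+\rho^t)\,|Z\cap B_t|\le(1+\rho^{t+1})\,|Z\setminus B_t|.$$
The lemma follows, since
$$\frac{1+\rho^t}{1+\rho^{t+1}}\ge1+(1-\rho)\frac{\rho^t}{1+\rho^t}\ge1+\frac1{4(t+1)}.$$
\end{proof}

To handle both balls, we split $Z$ along a coordinate. For families, this is the passage to a member and its complement used in~\cite{JO}. On average the split puts a fraction at most $t/m$ of each ball on the wrong side, and the gap lemma pays for this loss.

\begin{lemma}[Two-Ball Lemma]\label{lem:two}
Let $t\ge1$, $c\in\{1,2\}$ and $m\ge200(t+1)^3$. Let $B$ be $B_t\cup\ol B_{t+c-2}$ or its translate by $\bm1$. If $Z$ is $(2t+c)$-null, then
$$|Z|\ge\Big(2+\frac1{100(t+1)^2}\Big)|Z\cap B|.$$
\end{lemma}
\begin{proof}
By translation we may assume that $B=B_t\cup\ol B_{t+c-2}$. Put
$$a=|Z\cap B_t|,\qquad b=|Z\cap\ol B_{t+c-2}|,\qquad \delta=\frac1{4(t+1)},\qquad \theta=1-\frac tm .$$
For $i\in[m]$, the sets $Z_i^0=\{x\in Z:x_i=0\}$ and $Z_i^1=\{x\in Z:x_i=1\}$ partition $Z$, and both are $(2t+c-1)$-null. Each point of $Z\cap B_t$ lies in $Z_i^0$ for at least $\theta m$ values of $i$. Each point of $Z\cap\ol B_{t+c-2}$ lies in $Z_i^1$ for at least $\theta m$ values of $i$.

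Suppose that $c=2$. Apply the gap lemma to $Z_i^0$ and to $Z_i^1+\bm1$, add the two inequalities, and average over $i$. This gives $|Z|\ge\theta(2+\delta)(a+b)$.

Suppose that $c=1$. Apply the ball lemma to $Z_i^0$, and the gap lemma with radius $t-1$ to $Z_i^1+\bm1$. Adding and averaging gives
\begin{equation}\label{eq:a}
|Z|\ge\theta\big(2a+(2+\delta)b\big).
\end{equation}
The gap lemma for $Z$ itself gives
\begin{equation}\label{eq:b}
|Z|\ge(2+\delta)a\ge\theta(2+\delta)a .
\end{equation}
Add $1-\delta/3$ times~\eqref{eq:a} to $\delta/3$ times~\eqref{eq:b}. The coefficient of $\theta a$ is $2+\delta^2/3$. The coefficient of $\theta b$ is $2+\delta/3-\delta^2/3$, which is at least $2+\delta^2/3$.

In both cases $|Z|\ge\theta(2+\delta^2/3)(a+b)$. Since $2+\delta^2/3<2.1$, we have
$$\theta\Big(2+\frac{\delta^2}3\Big)\ge2+\frac1{48(t+1)^2}-\frac{2.1}{200(t+1)^2}\ge2+\frac1{100(t+1)^2}.$$
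\end{proof}

\section{A proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:dict} and~\ref{lem:X} give $N_\alpha(m)\le S_\alpha(m)$.

For the converse, let $c$ be the grade of $\alpha$, so that $k\ge2t+c$. Write $X=X_\alpha$. By the observation after Lemma~\ref{lem:X}, one of the sets $B$ in the two-ball lemma contains $X\cup\{\bm0\}$.

Let $\mathcal F$ be an $\alpha$-intersecting family of $m$ sets on $S_\alpha(m)+r$ points, where $r$ is an integer. Let $Y$ be the set of nonzero types that occur an odd number of times. Both $X$ and $Y$ have pattern $\alpha$. So whichever of $X\oplus Y$ and $X\oplus Y\oplus\{\bm0\}$ has even size is $k$-null. Call it $Z$. We have $Z\setminus B\subseteq Y\setminus X$ and $X\setminus Y\subseteq Z\cap B$. The two-ball lemma now gives
$$r\ge|Y\setminus X|-|X\setminus Y|\ge|Z|-2|Z\cap B|\ge\frac{|Z\cap B|}{100(t+1)^2}\ge\frac{|X\setminus Y|}{100(t+1)^2}.$$
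In particular $r\ge0$, so $N_\alpha(m)=S_\alpha(m)$. The same inequality shows that all but at most $100(t+1)^2r$ points of $X$ occur as types in $\mathcal F$, which is the stability statement. If $r=0$, then every point of $X$ occurs as a type. As there are only $|X|$ points, $\mathcal F$ is the family defined by $X$.
\end{proof}

For example, $\alpha=(0,0,1,1,0,0)=\gamma_2+\bar\gamma_2+\bar\gamma_0+(1,1,0,0,0,0)$ simplifies to $\bar\gamma_2+\bar\gamma_0$, since $\gamma_2=(1,1,0,0,0,0)$ and $\bar\gamma_2=(1,1,0,0,1,1)$. For large $m$ we get
$$N_\alpha(m)=\binom m2+[m]_2\,m+\left[\binom{m+1}2+1\right]_2 .$$

\section{Proofs of Theorems~\ref{thm:crit} and~\ref{thm:four}}\label{sec:crit}

A critical pattern is realized by $(R_k+y)\oplus X_\beta$ for every $y$. We choose $y$ so that as much of $X_\beta$ as possible cancels.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Here $t=h$. Put $d=m-k$ and $E=E_k(m)$.

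(1) If $d$ is divisible by a power of $2$ larger than $t$, then $\binom{d+j}j$ is odd for all $j\le t$, by Lucas' theorem. So $R_k=B_h\cup\ol B_{\bar h}$ contains $X_\alpha\cup\{\bm0\}$. If instead $a_i=0$ for all $i>t$, then $\alpha$ lies in the span of $\gamma_1,\ldots,\gamma_t$, and $X_\alpha\cup\{\bm0\}\subseteq B_t$. In both cases $X_\alpha$ and $X_\alpha\cup\{\bm0\}$ are subsets of a minimal set, and Lemma~\ref{lem:dict} gives $N_\alpha(m)=|X_\alpha|$.

For (2) and (3), note that $N_\alpha(m)$ is the minimum of $\mu(R_k\oplus D)$ over $D\in\{X_\beta,X_\beta\cup\{\bm0\}\}$. Also $X_{\bm0}=\emptyset$ and $X_{\bm1}=\{\bm1\}$.

\emph{Lower bounds.} By Lemmas~\ref{lem:dict}(2) and~\ref{lem:Rmin},
$$N_\alpha(m)\ge E-S_\beta(m)-1 .$$
This is the required bound, unless $\kappa=1$ and $\beta$ either equals $\bm1$ or has grade $2$.

In that case $k=2t$, and $m$ and $d$ are odd. So $\binom{d+j}j$ is even for odd $j$, and every point of $R_k$ has weight congruent to $t$ modulo $2$. The affine map
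\begin{equation}\label{eq:pi}
\pi(x)=x+(x_1+\cdots+x_m+t)\bm1
\end{equation}
therefore fixes $R_k$ pointwise. By Lemma~\ref{lem:dict},
$$\mu(R_k\oplus D)\ge\mu(R_k\oplus\pi_*D)\ge E-|\pi_*D|.$$
Since $m$ is odd, $\pi(x+\bm1)=\pi(x)$, and so $\pi_*(L_j\oplus\ol L_j)=\emptyset$ for each $j$. Hence $|\pi_*D|\le1$ if $\beta=\bm1$, and $|\pi_*D|=O(m^{s-1})$ if $\beta$ has grade $2$.

\emph{Upper bounds.} By Lemma~\ref{lem:R}, for every $y$ and both choices of $D$,
\begin{equation}\label{eq:up}
N_\alpha(m)\le|(R_k+y)\oplus D|=E+|D|-2|(R_k+y)\cap D| .
\end{equation}
Let $w=t-1$ if $k$ and $m$ are both even, and $w=t$ otherwise. By Construction~\ref{con:R}, $R_k$ contains $L_w$. If $\kappa=0$, it also contains $\ol L_w$.

Any single point lies in a translate of $R_k$. If $\kappa=0$, then $R_k$ contains a pair $\{x,x+\bm1\}$, so some translate contains $\{\bm0,\bm1\}$. With~\eqref{eq:up}, this proves (2).

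For (3), take $y$ of weight $w-s\ge0$. All but $O(m^{s-1})$ points $x\in L_s$ have support disjoint from that of $y$, and for these $x+y\in L_w$. So $R_k+y$ contains all but $O(m^{s-1})$ points of $L_s$, and $R_k+y+\bm1$ contains all but $O(m^{s-1})$ points of $\ol L_s$. If $\kappa=0$, then $R_k+y$ does both. Thus, up to $O(m^{s-1})$ points, we can always cover one of the largest layers of $X_\beta$, and we can cover both when $\beta$ has grade $2$ and $\kappa=0$. Now~\eqref{eq:up} gives (3).
\end{proof}

\begin{remark}\label{rem:fail}
The hypothesis of Theorem~\ref{thm:main} cannot be dropped for any $k\ge2$. If $m-k+1$ is divisible by a power of $2$ larger than $h$, then $\bm0\notin R_k$, so $N_{\epsilon_k}(m)=S_{\epsilon_k}(m)-1$. The difference can also be large. Let $k=2t+1\ge5$, let $m$ be even, and let $\beta$ have level $t-1$. Then $R_k$ contains neither $L_{t-1}$ nor $\ol L_{t-1}$, and Theorem~\ref{thm:crit}(3) gives $S_\alpha(m)-N_\alpha(m)\sim2g\binom m{t-1}$.
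\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Outside the case of Theorem~\ref{thm:crit}(3), we have $N_\alpha(m)=T_\alpha(m)$ for all large $m$, and there is nothing to prove. In that case, suppose that the two sides differ at a large $n\le x$. Then for some $m$ exactly one of $N_\alpha(m)\le n$ and $T_\alpha(m)\le n$ holds. Such an $m$ is $O(x^{1/t})$, and each $m$ accounts for $O(m^{s-1})$ values of $n$. So there are $O(x^{s/t})=O(x^{1-1/t})$ exceptions.

Next, $T_\alpha(m)=c\binom mt+e(m)\binom m{t-1}+O(m^{t-2})$, where $c$ is the grade of $\alpha$ and $e(m)$ depends only on the parity of $m$. Hence $T_\alpha(m+2)-T_\alpha(m)\sim2c\binom m{t-1}$, which eventually exceeds the error term in Theorem~\ref{thm:crit}(3). If $n$ is large and $m$ is largest with $T_\alpha(m)\le n$, then
$$N_\alpha(m-2)\le T_\alpha(m)\le n<T_\alpha(m+1)\le N_\alpha(m+3).$$
Thus $|f_\alpha(n)-m|\le2$.
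\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The last two rows are Theorem~\ref{thm:crit}(2). For the others we work with $k=4$ and use
\begin{align*}
R_4&=L_2\oplus(m+1)L_1\oplus\ol L_1\oplus\tbinom{m-2}2L_0\oplus(m+1)\ol L_0,\\
R_5&=(L_2\oplus\ol L_2)\oplus m(L_1\oplus\ol L_1)\oplus\tbinom{m-3}2(L_0\oplus\ol L_0).
\end{align*}
The set $R_5$ is $4$-null, and $R_4$, $\ol R_4$, $B_2$ and $\ol B_2$ are minimal. The sets $X_\alpha$ and $X_\alpha\cup\{\bm0\}$ have the form
$$X=L_2\oplus b_1L_1\oplus\bar b_1\ol L_1\oplus b_0L_0\oplus\bar b_0\ol L_0,$$
with $b_1=a_1+a_3+1+m$, $\bar b_1=a_3+a_4$ and $\bar b_0=a_4+m\bar b_1$ in $\F_2$. Since $\alpha+\epsilon_4$ is not constant, $(b_1,\bar b_1)\ne(m+1,1)$.

We claim that for every $X$ of this form with $(b_1,\bar b_1)\ne(m+1,1)$, one of the equivalent sets $X$ and $X'=X\oplus R_5$ is minimal. By Lemma~\ref{lem:dict}(1), the claim gives
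$$N_\alpha(m)=\min\{|X_\alpha|,\ |(X_\alpha\oplus R_5)\setminus\{\bm0\}|\},$$
and these are the values in the table.

If $m\equiv0\pmod4$, then $X\subseteq R_4$.

Let $m\equiv2\pmod4$. If $b_0=0$ then $X\subseteq R_4$, and if $\bar b_0=1$ then $X'\subseteq\ol R_4$. Otherwise $b_0=1$ and $\bar b_0=0$. Then either $\bar b_1=0$ and $X\subseteq B_2$, or $b_1=0$ and $X'\subseteq\ol B_2$.

Let $m$ be odd. If $(b_1,\bar b_1)=(1,1)$, replace the pair $(X,X')$ by $(X'+\bm1,X+\bm1)$, which has $(b_1,\bar b_1)=(0,0)$. So we may assume that $\bar b_1=0$. We may also assume that $\bar b_0=1$, as otherwise $X\subseteq B_2$. If $b_1=0$, take the linear bijection that fixes all vectors of even weight and sends $\bm1$ to a unit vector. It maps $X$ into $B_2$, so $X$ is minimal. If $b_1=1$ and $\bm0\notin X'$, then $X'\subseteq\ol B_2$. Two cases remain.

In the first, $m\equiv1\pmod4$ and $X=L_2\cup L_1\cup\{\bm1\}$. The map~\eqref{eq:pi} with $t=2$ sends $X$ injectively onto $R_4$, so $X$ is minimal.

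In the second, $m\equiv3\pmod4$ and $X=B_2\cup\{\bm1\}$. This set is $2$-null, because $\binom m2+m+2$, $m+1$ and $2$ are even. Suppose that $Y\equiv X$ and $|Y|<|X|$. The two sizes have the same parity, so $|Y|<|B_2|$. Hence some nonzero multilinear polynomial $P$ of degree at most $2$ vanishes on $Y$. For $z\in B_2$, let $Q_z$ be the polynomial of degree at most $2$ whose restriction to $B_2$ is the indicator of $z$. Since $X$ is $2$-null, $Q_z(\bm1)=1$. Therefore
$$0=\sum_{x\in Y}P(x)Q_z(x)=\sum_{x\in X}P(x)Q_z(x)=P(z)+P(\bm1).$$
So $P$ is constant on $B_2$, which forces $P=1$ and $Y=\emptyset$. This contradicts $\sum_{x\in X}x_1x_2x_3=1$.
\end{proof}

\begin{remark}
Our results give $N_{(0,0,1,0)}(m)=2m+[m]_2$ for large $m$, and $N_{(0,0,1)}(m)=2m+2[m]_2-1$. The resulting values of $f_\alpha(n)$ are one less than those tabulated in the arXiv version of~\cite{JO} when $n\equiv2,3\pmod4$ for the first pattern, and when $n\equiv2\pmod4$ for the second. The discrepancy is easy to see directly. Four sets with pattern $(0,0,1,0)$ need a point of every type of weight $1$ or $3$, so they do not fit on seven points. For $(0,0,1)$ and $n=4j+2$, the construction in~\cite{JO} has $2j$ members, in agreement with our formula.
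\end{remark}

\section{Conclusion}\label{sec:end}

We have determined $f_\alpha(n)$ for all large $n$ when $\alpha$ is noncritical or has length four, and for almost all $n$ when $\alpha$ is arbitrary. For noncritical patterns, a union of layers is the only optimal configuration. For critical patterns, the set $R_k$ can be translated freely, and this can beat the union of layers in Construction~\ref{con:X}. Three questions remain open.

\begin{problem}
Determine the term $O(m^{s-1})$ in Theorem~\ref{thm:crit}(3) for $k\ge5$. Is $N_\alpha(m)$ eventually a quasi-polynomial in $m$ for every nonconstant $\alpha$?
\end{problem}

\begin{problem}
Does Theorem~\ref{thm:main} hold with $m_0=O(k)$?
\end{problem}

\begin{problem}
For an odd prime $p$, find the least $k$ for which $N_\alpha(p,m)=S_\alpha(p,m)$ holds for all $\alpha\in\F_p^k$ of level $t$ and all large $m$.
\end{problem}

\appendices
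\section{Patterns modulo $p$}

The vectors $\gamma_w$ and $\bar\gamma_w$ form a basis over every field. Indeed, $\gamma_1,\ldots,\gamma_h$ are unitriangular on the first $h$ coordinates and vanish on the others. On the remaining $\bar h+1$ consecutive coordinates, the matrix $\big(\binom{-i}w\big)$ has determinant $\pm1$, by repeated use of Pascal's rule. So~\eqref{eq:exp} is well defined over $\F_p$.

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Define $X:\{0,1\}^m\to\{0,\ldots,p-1\}$ to be $u_j(m)$ on $L_j$ for $1\le j\le h$, to be $v_j(m)$ on $\ol L_j$ for $0\le j\le\bar h$, and to be zero elsewhere. Take $X(x)$ points of each type $x$. The identities in Lemma~\ref{lem:X} hold over the integers, so the resulting $m$ sets have pattern $\alpha$ modulo $p$. They are distinct, as in Lemma~\ref{lem:dict}. Hence $N_\alpha(p,m)\le S_\alpha(p,m)$.

Now take any $\alpha$-intersecting family modulo $p$ of $m$ sets on $n$ points. Let $Y(x)$ be the number of points of type $x$. Put $z(x)=Y(x)-X(x)\in\F_p$ for $x\ne\bm0$, and choose $z(\bm0)$ so that $\sum_xz(x)=0$. Then $z$ is \emph{$k$-null}, meaning that $\sum_xz(x)P(x)=0$ whenever $\deg P\le k$. Let $Z$ be its support, $B=B_t\cup\ol B_t$ and $\delta=1/(4t+4)$. We claim that for every integer $r\ge0$ with $k\ge2t+1+(p-1)r$,
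\begin{equation}\label{eq:p}
|Z|\ge\big(1+(1+\delta)^r\big)\Big(1-\frac tm\Big)|Z\cap B| .
\end{equation}

First, the ball lemma holds for the support $Z'$ of any $2t$-null function $z'$. Its proof applies with the nondegenerate form $\sum_{x\in Z'}z'(x)P(x)Q(x)$ on $\F_p^{Z'}$.

Next, let $z'$ be $(2t+(p-1)r)$-null with support $Z'$, and let $\rho=t/(t+1)$. Choose $\xi^1,\ldots,\xi^r\in\F_p^m$ with independent coordinates, each set to $0$ with probability $\rho$ and otherwise uniform in $\F_p$. The function
$$z'(x)\prod_{l=1}^r\big(1-(\xi^l\cdot x)^{p-1}\big)$$
is $2t$-null. A point $x\in Z'$ lies in its support with probability $q(|x|)^r$, where $q(w)=(1+(p-1)\rho^w)/p$. The function $q$ is decreasing, and
$$\frac{q(t)}{q(t+1)}\ge1+(1-\rho)\frac{(p-1)\rho^t}{1+(p-1)\rho^t}\ge1+\delta .$$
Taking expectations in the ball lemma gives $|Z'\setminus B_t|\ge(1+\delta)^r|Z'\cap B_t|$. The same holds for $\ol B_t$, by the substitution $x\mapsto\bm1-x$. Apply the first bound to $(1-x_i)z$ and the second to $x_iz$, add, and average over $i\in[m]$. This proves~\eqref{eq:p}.

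Let $M\ge\binom mt$ be the size of the support of $X$. Then $|Z|\le M+n+1$, and at least $M-n$ points of this support lie in $Z$. If $k\ge2t+1$, apply~\eqref{eq:p} with $r=0$. If $k=2t$, apply the ball lemma, noting that only $O(m^{t-1})$ points of the support lie outside $B_t$. In both cases
$$M+n+1\ge2(M-n)-O(m^{t-1}).$$
So $N_\alpha(p,m)=\Theta(m^t)$, and $f_\alpha(p,n)=\Theta(n^{1/t})$.

Finally, let $r=4(t+1)\lceil\log_2(2p)\rceil$ and suppose that $m\ge k\ge pr$. Then $k\ge2t+1+(p-1)r$. Also $(1+\delta)^r\ge2p$, because $(1+\delta)^{1/\delta}\ge2$. As $m>2t$, inequality~\eqref{eq:p} gives $|Z|\ge(p+\frac12)|Z\cap B|$.

For $x\ne\bm0$, the integer $Y(x)-X(x)$ is at least $0$ outside $Z$, at least $1$ on $Z\setminus B$, and at least $-(p-1)$ on $Z\cap B$. Summing,
$$n-S_\alpha(p,m)\ge|Z|-p|Z\cap B|,$$
and the right side is positive unless $Z$ is empty. If $Z$ is empty, then $Y\ge X$ at every point. Hence $n\ge S_\alpha(p,m)$, with equality only if $Y=X$. The asymptotic formula follows from $S_\alpha(p,m)\sim([u_t]_p+[v_t]_p)\binom mt$.
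\end{proof}

\end{document}
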